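\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Levi-Civita's Theorem for Arbitrary Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosenberg's Levi-Civita theorem for noncommutative tori assumes that the parameter $\Theta$ is generic, and prescribes the connection along inner derivations by an axiom. We prove a version valid for every $\Theta$, and show that the version with his axiom holds exactly when $\Theta$ is Diophantine. We then replace the axiom by the requirement that the curvature vanish along approximately inner derivations. For every non-rational $\Theta$ and every metric we classify the resulting connections, which gives necessary and sufficient conditions for existence and for uniqueness. For a dense open set of metrics there is exactly one such connection if $\Theta$ is Diophantine, and none otherwise.
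\end{abstract}

\section*{Introduction}

In 2013 Rosenberg \cite{Ro} proved that a Riemannian metric on a smooth noncommutative torus $A^\infty_\Theta$ has a unique Levi-Civita connection. His connections differentiate along \emph{all} derivations of the algebra, and this leads to two hypotheses with no classical counterpart. The matrix $\Theta$ must be generic, so that each derivation is a constant combination of the coordinate derivations $\partial_j$ plus an inner one. Also, for $a$ of trace zero, $\nabla_{\ad a}$ is declared to be multiplication by $a$. We call such a connection \emph{normalized}. Its curvature is then \emph{horizontal}, meaning that it vanishes in the inner directions \cite[Remark 3.2]{Ro}.

Peterka and Sheu \cite{PS} showed, still for generic $\Theta$, that uniqueness fails for every metric if the normalization is simply dropped. They also wrote down the equations expressing horizontality, without solving them. Levi-Civita theorems have since been proved in much wider settings \cite{AW,BGM,MR}, which are compared in \cite{FMR}. Arnlind and Hildebrandsson \cite{AH} found the condition, called weak symmetry, under which a hermitian metric on a noncommutative torus has a compatible torsion-free connection along the $\partial_j$. These later theorems need no genericity, but on a torus with its usual calculus of rank $n$ they concern the $n$ coordinate directions only.

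Here we keep all the derivations and determine what happens to both hypotheses. The results hold for all weakly symmetric metrics, and in particular for those of \cite{Ro}.
\begin{enumerate}
\item For every $\Theta$, each metric has a unique Levi-Civita connection satisfying a symmetry condition in place of the normalization (Theorem \ref{thm:LC}). This part is elementary.
\item A metric has a unique normalized Levi-Civita connection if and only if $\Theta$ is Diophantine (Theorem \ref{thm:norm}). This is the exact range of Rosenberg's theorem, and it includes all rational $\Theta$.
\item If $\Theta$ is not rational, we find all Levi-Civita connections with horizontal curvature, for every metric, with no normalization or continuity assumed (Theorem \ref{thm:class}). Corollary \ref{cor:main} says precisely when one exists and when it is unique. This is the main result.
\item For every $\Theta$ and a dense open set of metrics, horizontality forces the normalization. So for these metrics Rosenberg's axiom becomes a theorem when $\Theta$ is Diophantine, and otherwise no choice of axiom can make the curvature horizontal (Theorem \ref{thm:generic}).
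\end{enumerate}

The third result rests on a rigidity that matrix algebras lack. Over $M_q(\C)$, flat connections correspond to arbitrary representations of $\mathfrak{sl}_q$ \cite{DKM}, and such representations also occur in the weight modules for derivations of rational quantum tori \cite{LZ}. For non-rational $\Theta$ we show that the Lie algebra representation defined by a horizontal connection always comes from a representation of the opposite associative algebra.

Two questions are left open. For rational $\Theta$ we prove uniqueness of the horizontal connection for a dense open set of metrics, but do not list the exceptions. For non-Diophantine $\Theta$, the metrics with a horizontal connection are those whose Christoffel symbols are central in a suitable frame, and we do not know whether such a Riemannian metric must be flat.

\section{Derivations, metrics and connections}

Let $\Theta$ be any real skew-symmetric $n\times n$ matrix. The algebra $A=A^\infty_\Theta$ consists of the series $a=\sum_{m\in\Z^n}a_mW_m$ with rapidly decreasing coefficients, where
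\[
W_mW_k=e^{\pi i\,m\cdot\Theta k}W_{m+k},\qquad W_m^*=W_{-m},\qquad \partial_jW_m=2\pi i\,m_jW_m .
\]
The usual generators are $U_j=W_{\varepsilon_j}$, with $\varepsilon_j$ the standard basis of $\Z^n$, and $\tau(a)=a_0$ is a faithful trace. We use freely that $M_n(A)$ is closed under holomorphic functional calculus in its $C^*$-completion. Put
\[
\lambda(m,k)=e^{2\pi i\,m\cdot\Theta k},\qquad H=\{m:\Theta m\in\Z^n\},\qquad F(m)=\max_j|1-\lambda(\varepsilon_j,m)|.
\]
Then $W_mW_k=\lambda(m,k)W_kW_m$, the function $F$ vanishes exactly on $H$, and
\begin{equation}\label{eq:F}
|1-\lambda(k,m)|\le(|k_1|+\dots+|k_n|)F(m).
\end{equation}
The center $Z$ of $A$ consists of the series supported on $H$. Let $A_0$ consist of those supported off $H$. It contains all commutators, because $\lambda(m,k)=1$ when $m+k\in H$.

\begin{Definition}
The matrix $\Theta$ is \emph{Diophantine} if $1/F$ has at most polynomial growth on $\Z^n\setminus H$. It is \emph{rational} if all its entries are rational.
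\end{Definition}

Rational matrices are Diophantine, since $F$ then takes finitely many values. For $n=2$ the condition fails exactly when $\theta=\Theta_{12}$ is a Liouville number. By \cite[Proposition 4.11]{EL}, $\Theta$ is Diophantine if and only if every derivation is a $Z$-linear combination of the $\partial_j$ plus an inner derivation. Thus the generic matrices of \cite{Ro} are Diophantine, and have $H=0$.

Let $\D$ be the Lie algebra of all derivations of $A$, with involution $\delta^*(a)=\delta(a^*)^*$. It is the complexification of the space of $*$-derivations used in \cite{Ro}. For $m\notin H$ put $v_m=F(m)^{-1}\ad W_m$.

\begin{Proposition}[Bratteli--Elliott--Jorgensen \cite{BEJ}, Elliott--Li \cite{EL}]
The derivations of $A$ are exactly the sums
\begin{equation}\label{eq:der}
\delta=\sum_jz_j\partial_j+\sum_{m\notin H}q(m)v_m,
\end{equation}
with $z_j\in Z$ and $q$ rapidly decreasing. The coefficients are unique.
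\end{Proposition}

\begin{proof}
By \eqref{eq:F}, $v_m(W_k)$ is $W_{m+k}$ times a scalar of modulus at most $\sum_j|k_j|$. So \eqref{eq:der} defines a derivation. Conversely, every derivation $\delta$ is continuous \cite[Corollary 5.3, C2]{BEJ}, hence determined by the elements $c_j=\delta(U_j)U_j^{-1}$. Differentiating the commutation relations gives
\[
(1-\lambda(\varepsilon_k,m))\,c_{j,m}=(1-\lambda(\varepsilon_j,m))\,c_{k,m}.
\]
For $m\notin H$ there is therefore a unique $q(m)$ such that $c_{j,m}=q(m)(1-\lambda(\varepsilon_j,m))/F(m)$ for all $j$, and $|q(m)|=\max_j|c_{j,m}|$. Formula \eqref{eq:der} holds precisely for this $q$ and with $2\pi i z_j$ the part of $c_j$ supported on $H$.
\end{proof}

Give $\D$ the Fr\'echet topology of these coefficients. The proof shows that evaluation $\D\times A\to A$ is continuous, and that the coefficients depend continuously on the $\delta(U_j)$. So the bracket, the involution and the action of $Z$ are continuous.

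Let $\V\subset\D$ be the subspace where all $z_j=0$. It is the closure of the inner derivations, and its elements are called \emph{approximately inner}. It follows that $\V$ is a $*$-closed Lie ideal and a $Z$-submodule, and that its elements kill $Z$ and map $A$ into $A_0$. In particular every derivation preserves $A_0$. If $\Theta$ is Diophantine, then $\ad\colon A_0\to\V$ is a topological isomorphism.

\begin{Definition}
Let $\X$ be the free left $A$-module with basis $\partial_1,\dots,\partial_n$. A \emph{hermitian metric} is a form
\[
\Bigl\langle\sum_k a_k\partial_k,\sum_l b_l\partial_l\Bigr\rangle=\sum_{k,l}a_kg_{kl}b_l^*,
\]
with $g\in M_n(A)$ positive and invertible. Write $g_{kl}=s_{kl}+i\omega_{kl}$ with $s_{kl}$, $\omega_{kl}$ self-adjoint, so that $s$ is symmetric and $\omega$ antisymmetric. The metric is \emph{Riemannian} if $\omega=0$. Following \cite{AH}, it is \emph{weakly symmetric} if
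\begin{equation}\label{eq:weak}
\partial_j\omega_{kl}+\partial_k\omega_{lj}+\partial_l\omega_{jk}=0\qquad\text{for all }j,k,l.
\end{equation}
\end{Definition}

The Riemannian metrics are those of \cite{Ro}. Invertibility of $g$ is used tacitly there and is made explicit in \cite{PS}.

\begin{Definition}
A \emph{connection} is a bilinear map $\nabla\colon\D\times\X\to\X$ such that
\[
\nabla_\delta(aX)=\delta(a)X+a\nabla_\delta X,\qquad\nabla_{z\delta}=z\nabla_\delta\qquad(a\in A,\ z\in Z).
\]
Write $\nabla_j=\nabla_{\partial_j}$ and $\Gamma_{jkl}=\ip{\nabla_j\partial_k}{\partial_l}$. We call $\nabla$ a \emph{Levi-Civita connection} if it is
\begin{enumerate}
\item \emph{compatible}: $\delta\ip XY=\ip{\nabla_\delta X}Y+\ip X{\nabla_{\delta^*}Y}$ for all $\delta\in\D$;
\item \emph{torsion-free}: $\nabla_j\partial_k=\nabla_k\partial_j$;
\item \emph{real}: the symmetrization of $\Gamma_{jkl}$ in all three indices is self-adjoint.
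\end{enumerate}
We call $\nabla$ \emph{continuous} if $\delta\mapsto\nabla_\delta X$ is continuous for each $X$. Its \emph{curvature} is the $A$-linear operator $R(\delta,\delta')=\nabla_{[\delta,\delta']}-[\nabla_\delta,\nabla_{\delta'}]$.
\end{Definition}

Linearity over $Z$ is the classical axiom when $\Theta=0$, and is automatic when $\Theta$ is generic. Condition (3) is weaker than the requirement in \cite{Ro} that every $\Gamma_{jkl}$ be self-adjoint, but for a Riemannian metric that requirement will follow from \eqref{eq:LC}.

\begin{Definition}
Let $L_a$ denote left multiplication by $a$ on $\X$. A connection is
\begin{enumerate}
\item \emph{balanced} if $\ip{\nabla_\delta\partial_k}{\partial_l}=\ip{\partial_k}{\nabla_{\delta^*}\partial_l}$ for all $\delta\in\V$ and all $k,l$;
\item \emph{normalized} if $\nabla_{\ad a}=L_a$ for all $a\in A_0$;
\item \emph{horizontal} if $R(\delta',\delta)=0$ for all $\delta'\in\D$ and $\delta\in\V$.
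\end{enumerate}
\end{Definition}

For generic $\Theta$, (2) is axiom (4) of \cite[Definition 1.6]{Ro}. Condition (3) says that the curvature descends to $\D/\V$, a free $Z$-module of rank $n$, so that the $R(\partial_j,\partial_k)$ account for all of it.

\section{Levi-Civita's theorem}

In the first theorem, the criterion for existence along the $\partial_j$ is that of \cite{AH}, and the last term of \eqref{eq:LC} is the familiar one from the construction of symplectic connections (see \cite{GRS}). Along $\V$ we use the standard way of making a connection compatible, by adding half the derivative of the metric.

\begin{Theorem}\label{thm:LC}
Let $\Theta$ be arbitrary. A hermitian metric has a Levi-Civita connection if and only if it is weakly symmetric. In that case every Levi-Civita connection satisfies
\begin{equation}\label{eq:LC}
\Gamma_{jkl}=\frac12\bigl(\partial_js_{kl}+\partial_ks_{jl}-\partial_ls_{jk}\bigr)+\frac i3\bigl(\partial_j\omega_{kl}+\partial_k\omega_{jl}\bigr),
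\end{equation}
and exactly one of them is balanced. The balanced one is continuous.
\end{Theorem}

\begin{proof}
Since $g$ is invertible, giving a connection amounts to giving a $Z$-linear map $\Gamma\colon\D\to M_n(A)$, by $\Gamma(\delta)_{kl}=\ip{\nabla_\delta\partial_k}{\partial_l}$. By the Leibniz rule, compatibility is equivalent to
\[
\delta(g)=\Gamma(\delta)+\Gamma(\delta^*)^*.
\]
This equation is $Z$-linear in $\delta$, so we may treat the $\partial_j$ and $\V$ separately. On $\V$, the connection is compatible and balanced exactly when $\Gamma(\delta)=\frac12\delta(g)$. This expression is $Z$-linear and continuous.

Along the $\partial_j$ we start with uniqueness. Write $\Gamma_{jkl}=\alpha_{jkl}+i\beta_{jkl}$ with self-adjoint $\alpha_{jkl}$, $\beta_{jkl}$. Vanishing torsion says that both are symmetric in $j,k$. Compatibility and reality then read
\[
\alpha_{jkl}+\alpha_{jlk}=\partial_js_{kl},\qquad
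\beta_{jkl}-\beta_{jlk}=\partial_j\omega_{kl},\qquad
\beta_{jkl}+\beta_{jlk}+\beta_{klj}=0 .
\]
The first equation gives $\partial_js_{kl}+\partial_ks_{jl}-\partial_ls_{jk}=2\alpha_{jkl}$. The cyclic sum of the second is \eqref{eq:weak}. The second also gives $\beta_{jlk}=\beta_{jkl}-\partial_j\omega_{kl}$ and $\beta_{klj}=\beta_{jkl}-\partial_k\omega_{jl}$, and substitution in the third yields \eqref{eq:LC}.

For existence, define $\alpha$ and $\beta$ by \eqref{eq:LC}. They are symmetric in $j,k$ and satisfy the first and third equations. Finally,
\[
\beta_{jkl}-\beta_{jlk}=\partial_j\omega_{kl}-\tfrac13(\partial_j\omega_{kl}+\partial_k\omega_{lj}+\partial_l\omega_{jk}),
\]
so the second equation follows from \eqref{eq:weak}.
\end{proof}

From now on ``metric'' means weakly symmetric metric, and the $\nabla_j$ are given by \eqref{eq:LC}. To study the other two conditions we need some analysis. Give $A^N$ the inner product $(\xi,\eta)=\sum_i\tau(\xi_i\eta_i^*)$, with norm $\|\cdot\|$. Put $\Delta=-\sum_j\partial_j^2$, and let $\Hs^s$ be the completion of $A^N$ in the norm $\|(1+\Delta)^{s/2}\xi\|$. The next lemma is standard elliptic theory.

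\begin{Lemma}\label{lem:ell}
Let $D_j=\partial_j+C_j$ on $A^N$, where $C_j$ is skew-symmetric for $(\cdot,\cdot)$ and its matrix entries are finite sums of maps $a\mapsto bac$ with $b,c\in A$. Let $P=-\sum_jD_j^2$. Then $P-\Delta\colon\Hs^2\to\Hs^0$ is compact. The eigenspaces of $P$ in $\Hs^2$ are finite dimensional and lie in $A^N$, and their sum is dense in the Fr\'echet space $A^N$.
\end{Lemma}

\begin{proof}
For each integer $s\ge0$ the $C_j$ are bounded on $\Hs^s$. So $P-\Delta$ is bounded from $\Hs^{s+1}$ to $\Hs^s$, and hence compact from $\Hs^{s+2}$ to $\Hs^s$. Thus $1+P\colon\Hs^{s+2}\to\Hs^s$ is Fredholm of index zero. It is injective since $(P\xi,\xi)=\sum_j\|D_j\xi\|^2$, so it is an isomorphism. Its inverse is compact and self-adjoint on $\Hs^0$, with eigenvectors in $\bigcap_s\Hs^s=A^N$. The eigenvector expansion of $\xi\in A^N$ converges in $\Hs^{2s}$, because that of $(1+P)^s\xi$ converges in $\Hs^0$.
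\end{proof}

The orthonormal basis $E_k=\sum_l(g^{-1/2})_{kl}\partial_l$ identifies $\X$ with the row vectors $A^n$, and then $(X,Y)=\tau\ip XY$. Module endomorphisms are right multiplications by matrices $b\in M_n(A)$. A connection has the form $\nabla_\delta X=\delta(X)+X\gamma(\delta)$, and compatibility makes $\gamma_j=\gamma(\partial_j)$ skew-adjoint. The commutator with $\nabla_j$ acts on endomorphisms by
\begin{equation}\label{eq:D}
D_jb=\partial_jb+b\gamma_j-\gamma_jb .
\end{equation}
Lemma \ref{lem:ell} applies both to the $\nabla_j$ on $\X$ and to the $D_j$ on $M_n(A)$.

\begin{Lemma}\label{lem:cont}
Let $\nabla$ be a compatible connection.
\begin{enumerate}
\item If $R(\partial_j,\delta)=0$ for all $j$ and all $\delta\in\V$, then $\nabla$ is continuous.
\item If $\nabla$ is continuous, then $\|\nabla_{\ad W_m}X\|/F(m)$ has at most polynomial growth on $\Z^n\setminus H$ for each $X$. In particular, if some $X\ne0$ satisfies $\nabla_{\ad W_m}X=W_mX$ for all $m\notin H$, then $\Theta$ is Diophantine.
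\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The hypothesis says that $D_j\gamma(\delta)=\gamma([\partial_j,\delta])+\delta(\gamma_j)$ for $\delta\in\V$. Let $\Delta$ act on $\V$ by $\Delta\delta=-\sum_j[\partial_j,[\partial_j,\delta]]$, so that $\Delta v_m=4\pi^2|m|^2v_m$. Using the hypothesis twice gives
\[
P\gamma(\delta)-\gamma(\Delta\delta)=K(\delta),\qquad K(\delta)=-\sum_j\bigl([\partial_j,\delta](\gamma_j)+D_j(\delta(\gamma_j))\bigr),
\]
and $K$ is continuous. Let $b\in M_n(A)$ satisfy $Pb=\nu b$, and put $f(\delta)=(\gamma(\delta),b)$. Then
\[
f((\nu-\Delta)\delta)=(K(\delta),b).
\]
The $v_m$ with $4\pi^2|m|^2=\nu$ span a finite-dimensional subspace of $\V$. The other $v_m$ span a closed complement, on which $\nu-\Delta$ has a continuous inverse. Hence $f$ is continuous. The eigenvectors $b$ separate the points of $M_n(A)$, so $\gamma\colon\V\to M_n(A)$ has closed graph and is continuous. Continuity on $\bigoplus_j Z\partial_j$ follows from $Z$-linearity.

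(2) The function $\delta\mapsto\|\nabla_\delta X\|$ is a continuous seminorm on $\V$, so its values on the $v_m$ grow at most polynomially. For the last assertion, note that $\|W_mX\|=\|X\|$.
\end{proof}

\begin{Theorem}\label{thm:norm}
Let $\Theta$ and the metric be arbitrary. There is exactly one normalized Levi-Civita connection if and only if $\Theta$ is Diophantine. In that case it is horizontal and continuous. Otherwise no normalized Levi-Civita connection is horizontal, and none is continuous.
\end{Theorem}

\begin{proof}
For a normalized connection, $a\in A_0$ and $\delta\in\D$, we have $[\nabla_\delta,L_a]=L_{\delta(a)}$ and $[\delta,\ad a]=\ad\delta(a)$ with $\delta(a)\in A_0$. So, as in \cite[Remark 3.2]{Ro},
\begin{equation}\label{eq:Rinn}
R(\delta,\ad a)=0 .
\end{equation}

If $\Theta$ is Diophantine, then $\V=\ad A_0$, so the normalization and \eqref{eq:LC} determine $\nabla$. The map $\ad a\mapsto L_a$ is $Z$-linear and continuous, and satisfies the Leibniz rule. It is compatible because $(\ad a)^*=-\ad a^*$ and $[a,\ip XY]=\ip{aX}Y-\ip X{a^*Y}$. By \eqref{eq:Rinn} the resulting connection is horizontal.

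Conversely, suppose $\nabla$ is the only normalized Levi-Civita connection, and fix $j$. The operator $R(\partial_j,\delta)$ is $A$-linear, and depends $Z$-linearly on $\delta$. Applying compatibility twice gives
\[
\ip{R(\partial_j,\delta)X}Y+\ip X{R(\partial_j,\delta^*)Y}=0 .
\]
So we get another Levi-Civita connection by keeping the $\nabla_k$ and replacing $\nabla_\delta$ by $\nabla_\delta+R(\partial_j,\delta)$ for $\delta\in\V$. It is normalized by \eqref{eq:Rinn}. Uniqueness forces $R(\partial_j,\delta)=0$ for all $j$ and $\delta\in\V$, and Lemma \ref{lem:cont} shows that $\Theta$ is Diophantine. The same lemma gives the last assertion.
\end{proof}

\section{Horizontal curvature}

We now drop the normalization. Let $\nabla$ be a horizontal Levi-Civita connection, with $\Theta$ still arbitrary, and put
\[
\sigma(a)=L_a-\nabla_{\ad a}\quad(a\in A_0),\qquad\sigma_m=\sigma(W_m)\quad(m\notin H).
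\]
The Leibniz rule shows that $\sigma(a)$ is $A$-linear, and compatibility shows that its adjoint is $\sigma(a^*)$. The map $\sigma$ is $Z$-linear, and is continuous by Lemma \ref{lem:cont}. Horizontality gives $[\nabla_\delta,\sigma(a)]=\sigma(\delta(a))$. Taking $\delta=\partial_j$ and $\delta=\ad b$, we find
\begin{equation}\label{eq:PS}
[\nabla_j,\sigma(a)]=\sigma(\partial_ja),\qquad[\sigma(a),\sigma(b)]=-\sigma([a,b]).
\end{equation}
These are the equations of \cite[Proposition 2]{PS}. Their solutions will be described in the following terms.

\begin{Definition}
A \emph{central frame} for a metric is a finite, possibly empty, family of nonzero $e_1,\dots,e_r\in\X$ such that the matrix $(\ip{e_i}{e_l})$ is a projection in $M_r(Z)$ and each $\nabla_je_i$ lies in $\sum_lZe_l$. Then
\[
pX=\sum_i\ip X{e_i}e_i
\]
is the orthogonal projection onto $\sum_iAe_i$. It commutes with the $\nabla_j$, since they preserve its range and, by compatibility, its kernel. The frame is \emph{full} if $p=1$.

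A \emph{marking} assigns to each $e_i$ a character $\chi_i\colon\Z^n\to\mathbb T$, trivial on $H$, in such a way that $\ip{e_i}{e_l}=\ip{\nabla_je_i}{e_l}=0$ whenever $\chi_i\ne\chi_l$. A character $\chi$ is \emph{tame} if $|1-\chi(m)|/F(m)$ has at most polynomial growth on $\Z^n\setminus H$. We write $a\mapsto\chi\cdot a$ for the automorphism $W_m\mapsto\chi(m)W_m$.
\end{Definition}

When $H=0$, the inner product on the linear span of a central frame is scalar-valued. In that case a nonempty central frame exists exactly when there are orthonormal vector fields whose covariant derivatives are constant combinations of themselves. A full one exists exactly when the Christoffel symbols are constant in some orthonormal basis of $\X$.

The key step in the classification is algebraic.

\begin{Lemma}\label{lem:alg}
Suppose $\Theta$ is not rational. Let $x_m$, $m\in\Z^n\setminus H$, be operators on a finite-dimensional Hilbert space such that $x_m^*=x_{-m}$ and
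\begin{equation}\label{eq:x}
x_mx_k-\lambda(m,k)x_kx_m=(1-\lambda(m,k))x_{m+k}\qquad(m,k,m+k\notin H).
\end{equation}
Then there are operators $y_t$, $t\in\Z^n$, with $y_ty_{t'}=y_{t+t'}$, $y_t^*=y_{-t}$, and $y_m=x_m$ for $m\notin H$.
\end{Lemma}

\begin{proof}
Call a subset of $\Z^n$ \emph{small} if it is covered by finitely many cosets of subgroups of infinite index. Small sets have density zero, so $\Z^n$ is not small. Nor is the complement of a proper subgroup, since it contains a translate of that subgroup. As $\Theta$ is not rational, the subgroup $H'=\{m:\Theta m\in\mathbb Q^n\}\supset H$ is small. For $t\notin H'$ the character $\lambda(t,\cdot)$ has infinite image, so its kernel is small.

\emph{Step 1: traces.} Call a tuple $(m_1,\dots,m_r)$ of lattice vectors with sum $s$ \emph{good} if $s\notin H$ and $\lambda(t,s)\ne1$ for every sum $t$ over a nonempty proper subset of the indices. None of these sums then lies in $H$. Goodness is preserved by permuting the entries, and by replacing two entries by their sum. We claim that for good tuples
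\[
f(m_1,\dots,m_r):=\tr(x_{m_1}\cdots x_{m_r})-\tr x_s=0 .
\]
This is trivial for $r=1$. If it holds for $r-1$, then \eqref{eq:x} gives
\[
f(\dots,m,k,\dots)=\lambda(m,k)f(\dots,k,m,\dots)
\]
for good $r$-tuples. Moving $m_1$ to the end and using cyclicity of the trace, we obtain
\[
f(m_1,\dots,m_r)=\lambda(m_1,s)f(m_2,\dots,m_r,m_1)=\lambda(m_1,s)f(m_1,\dots,m_r).
\]
Since $\lambda(m_1,s)\neq1$, the claim follows.

\emph{Step 2: generators.} Choose a small set $T\supset H$ for which $S=\operatorname{span}\{x_l:l\notin T\}$ has the least possible dimension. The $x_l$ with $l$ outside any larger small set still span $S$. Given $m\notin H$, choose $l$ with $l,m-l\notin T$ and $\lambda(l,m)\ne1$. Then \eqref{eq:x} expresses $x_m$ as a combination of $x_lx_{m-l}$ and $x_{m-l}x_l$. So the algebra $\mathfrak A$ spanned by all nonempty products of the $x_m$ is spanned by the nonempty products of elements of $S$. Being a finite-dimensional $*$-algebra of operators, $\mathfrak A$ has a unit.

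\emph{Step 3: products.} Let $m,k,m+k\notin H'$ and put $d=x_mx_k-x_{m+k}$. We show that $d=0$. Fix $r\ge1$. Choose $l_1,\dots,l_{r-1}\notin T$ successively, so that no nonempty subsum $t$ of $(m,k,l_1,\dots,l_{r-1})$ lies in $H'$. Then choose $l_r\notin T$ so that $\lambda(t,s)\ne1$ for all these $t$, where $s=m+k+l_1+\dots+l_r$. At each stage only a small set, depending on the earlier choices, is excluded.

A proper subsum of $(m,k,l_1,\dots,l_r)$ that involves $l_r$ has the form $s-t$ with $t$ as above, and $\lambda(s-t,s)=\lambda(t,s)^{-1}$. So this tuple is good, as is $(m+k,l_1,\dots,l_r)$. By Step 1,
\[
\tr(d\,x_{l_1}\cdots x_{l_r})=0 .
\]
By Step 2 and linearity we may replace $x_{l_r}$ by any element of $S$, then do the same with $x_{l_{r-1}}$, and so on. Since $r$ was arbitrary, $\tr(d\,\mathfrak A)=0$. In particular $\tr(dd^*)=0$, so $d=0$.

\emph{Step 4: the remaining indices.} For $t\in\Z^n$ choose $m$ with $m,t-m\notin H'$ and put $y_t=x_mx_{t-m}$. By Step 3, $y_tx_l=x_{t+l}$ for all $l$ outside a small set. An element $z\in\mathfrak A$ with $zx_l=0$ for all $l$ outside a small set satisfies $z\mathfrak A=0$, and so vanishes. It follows that $y_t$ does not depend on $m$, and that $y_ty_{t'}=y_{t+t'}$. Also $y_t^*=x_{m-t}x_{-m}=y_{-t}$. If $t\notin H$, we may choose $m$ so that in addition $\lambda=\lambda(m,t)\ne1$. Then \eqref{eq:x} reads $y_t-\lambda y_t=(1-\lambda)x_t$, so $y_t=x_t$.
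\end{proof}

\begin{Theorem}\label{thm:class}
Suppose $\Theta$ is not rational, and let $g$ be any metric. Every horizontal Levi-Civita connection is continuous, and is given on inner derivations by
\begin{equation}\label{eq:class}
\nabla_{\ad a}X=aX-\sum_i\ip X{e_i}\,(\chi_i\cdot a)\,e_i\qquad(a\in A_0)
\end{equation}
for some marked central frame. If $\Theta$ is Diophantine, every marked central frame occurs. If not, the ones that occur are exactly the full frames marked with tame characters.
\end{Theorem}

Formula \eqref{eq:class} combines Rosenberg's connection on $(1-p)\X$ with the canonical connection $aX-Xa$ of a central bimodule \cite{DM} on $p\X$. In the proof, passing to operators of degree zero is a device from the theory of weight modules (compare \cite{RBS}), and building a frame from eigenvectors is in the spirit of the classification of flat connections in \cite{CR,NS}.

\begin{proof}
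Let $\nabla$ be a horizontal Levi-Civita connection. It is continuous by Lemma \ref{lem:cont}.

\emph{An action of $\Z^n$.} For $m\notin H$ put $x_m=L_{W_{-m}}\sigma_m$. By \eqref{eq:PS}, $x_m$ commutes with the $\nabla_j$. Its adjoint for $(\cdot,\cdot)$ is $x_{-m}$, and $Z$-linearity gives $x_{m+h}=x_m$ for $h\in H$. Let $m,k,m+k\notin H$ and $c=e^{\pi i\,m\cdot\Theta k}$. Then
\[
x_mx_k=c\,L_{W_{-m-k}}\sigma_m\sigma_k,\qquad x_kx_m=c^{-1}L_{W_{-m-k}}\sigma_k\sigma_m,\qquad[\sigma_m,\sigma_k]=(c^{-1}-c)\sigma_{m+k}.
\]
Since $c^2=\lambda(m,k)$, relation \eqref{eq:x} follows.

Lemma \ref{lem:alg} therefore applies on each eigenspace of $-\sum_j\nabla_j^2$. For $t\in\Z^n$ define $y_t=x_mx_{t-m}$ on $\X$, where $m,t-m\notin H$. The eigenspaces span a dense subspace by Lemma \ref{lem:ell}, so $y_t$ is independent of $m$ and the conclusions of Lemma \ref{lem:alg} hold on all of $\X$. Thus $p=y_0=\sigma_m\sigma_m^*$ is an $A$-linear orthogonal projection. The $y_t$ vanish on $(1-p)\X$ and form a unitary representation of $\Z^n/H$ on $p\X$. Moreover $u=L_{W_t}y_t$ is $A$-linear with $u^*u=p$. Hence, for $X,Y\in p\X$,
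\begin{equation}\label{eq:y}
y_t(aX)=W_t^*aW_t\,y_tX,\qquad\ip{y_tX}{y_tY}=W_t^*\ip XYW_t .
\end{equation}

For a character $\chi$ of $\Z^n/H$ let $\X_\chi=\{X:y_tX=\chi(t)X\text{ for all }t\}\subset p\X$. These spaces are stable under the $\nabla_j$. Their sum is dense in $p\X$, because the $y_t$ can be diagonalized simultaneously on each of the finite-dimensional eigenspaces above. By \eqref{eq:y}, $W_k\X_\chi=\X_{\lambda(k,\cdot)\chi}$. Call two characters \emph{equivalent} if their quotient is $\lambda(k,\cdot)$ for some $k$. If $X\in\X_\chi$ and $Y\in\X_\psi$, then \eqref{eq:y} shows that $\ip XY$ is supported on $\{k:\lambda(k,\cdot)=\chi\bar\psi\}$. Therefore
\begin{equation}\label{eq:orth}
\ip{\X_\chi}{\X_\chi}\subset Z,\qquad\ip{\X_\chi}{\X_\psi}=0\quad\text{if $\chi$ and $\psi$ are inequivalent.}
\end{equation}

\emph{The frame.} Choose $Y_k\in\sum_\chi\X_\chi$ close to $pE_k$, for $k=1,\dots,n$. The endomorphism $\sum_k\ip\cdot{Y_k}Y_k$ is close to $p$, so it is invertible on $p\X$. Hence $p\X$ is generated as a module by finitely many nonzero vectors $\xi_i\in\X_{\chi_i}$. Multiplying them by suitable $W_k$, we arrange that any two of the $\chi_i$ are equal or inequivalent.

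Let $\Xi$ be the matrix with rows $\xi_i$. The endomorphism $G=\sum_i\ip\cdot{\xi_i}\xi_i$ has matrix $\Xi^*\Xi$. Since the $\xi_i$ generate $p\X$, the matrix of $p$ equals $M\Xi$ for some matrix $M$ over $A$. So $p=\Xi^*M^*M\Xi$ is bounded above by a multiple of $\Xi^*\Xi$, and $G$ is positive and invertible on $p\X$. By \eqref{eq:y}, for $X\in p\X$,
\[
y_tGX=\sum_i\ip{y_tX}{y_t\xi_i}\,y_t\xi_i=Gy_tX .
\]
Thus $e_i=G^{-1/2}\xi_i$ lies in $\X_{\chi_i}$, and $\sum_i\ip X{e_i}e_i=pX$ for all $X$. This identity implies that the Gram matrix of the $e_i$ is a projection and that $\nabla_je_i=\sum_l\ip{\nabla_je_i}{e_l}e_l$. By \eqref{eq:orth}, $(e_i,\chi_i)$ is a marked central frame.

Now $\sigma_m=L_{W_m}y_m$ is $A$-linear, vanishes on $(1-p)\X$, and sends $e_i$ to $\chi_i(m)W_me_i$. This is \eqref{eq:class} for $a=W_m$, and continuity gives it for all $a\in A_0$.

\emph{Necessity of the restrictions.} If a horizontal Levi-Civita connection satisfies \eqref{eq:class}, then
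\begin{equation}\label{eq:test}
\nabla_{\ad W_m}e_i=(1-\chi_i(m))W_me_i,\qquad\nabla_{\ad W_m}X=W_mX\quad\text{for }X\in(1-p)\X .
\end{equation}
By Lemma \ref{lem:cont}, the $\chi_i$ are tame, and $p=1$ unless $\Theta$ is Diophantine.

\emph{Existence.} Given a marked central frame, let $\rho(a)X$ denote the sum in \eqref{eq:class}, for any $a\in A$. The operator $\rho(a)$ is $A$-linear with adjoint $\rho(a^*)$, and vanishes on $(1-p)\X$. The Gram matrix is central and links only vectors with the same character, so
\[
\rho(a)(be_i)=b\,(\chi_i\cdot a)\,e_i .
\]
Hence $\rho$ is a $Z$-linear antihomomorphism. Each $\nabla_je_i$ is a $Z$-linear combination of the $e_l$ with $\chi_l=\chi_i$, so also $[\nabla_j,\rho(a)]=\rho(\partial_ja)$. It follows that $\nabla_{\ad a}=L_a-\rho(a)$ is $Z$-linear in $a\in A_0$, obeys the Leibniz rule, is compatible, and satisfies
\[
[z\nabla_j,\nabla_{\ad a}]=\nabla_{\ad(z\partial_ja)},\qquad[\nabla_{\ad a},\nabla_{\ad b}]=\nabla_{\ad[a,b]} .
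\]
If $\Theta$ is Diophantine, then $\V=\ad A_0$ and we are done. If the frame is full, then
\[
\nabla_{v_m}X=\sum_i\Bigl(v_m\bigl(\ip X{e_i}\bigr)+\frac{1-\chi_i(m)}{F(m)}\ip X{e_i}W_m\Bigr)e_i .
\]
For tame $\chi_i$, summing this against a rapidly decreasing $q(m)$ extends $\nabla$ to a jointly continuous map $\V\times\X\to\X$. All the identities just listed pass to the extension, because the inner derivations are dense in $\V$.
\end{proof}

\begin{Corollary}\label{cor:main}
Suppose $\Theta$ is not rational, and let $g$ be any metric.
\begin{enumerate}
\item A horizontal Levi-Civita connection exists if and only if $\Theta$ is Diophantine or $g$ has a full central frame.
\item There is exactly one if and only if $\Theta$ is Diophantine and $g$ has no nonempty central frame. It is then the normalized connection.
\end{enumerate}
\end{Corollary}

\begin{proof}
Any central frame can be marked by taking all $\chi_i=1$, or by taking all $\chi_i=\lambda(k,\cdot)$ for a fixed $k\notin H$. Both characters are tame by \eqref{eq:F}. For a nonempty frame the two markings give different operators in \eqref{eq:test}. The empty frame gives the normalized connection. Both assertions now follow from Theorem \ref{thm:class}.
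\end{proof}

\section{Generic metrics}

We next show that the exceptional metrics are rare. Rational $\Theta$ are allowed again. Let $\mathcal M$ be either the set of Riemannian metrics or the set of weakly symmetric ones, with the topology inherited from $M_n(A)$. Both sets are convex.

\begin{Theorem}\label{thm:generic}
For every $\Theta$ there is a dense open set $\mathcal O\subset\mathcal M$ with the following property. If $\Theta$ is Diophantine, each $g\in\mathcal O$ has exactly one horizontal Levi-Civita connection, namely the normalized one. If $\Theta$ is not Diophantine, no $g\in\mathcal O$ has one.
\end{Theorem}

\begin{proof}
If $A$ is commutative, then $\V=0$ and we take $\mathcal O=\mathcal M$. Otherwise, number the generators so that $\lambda(\varepsilon_2,\varepsilon_1)\ne1$, and put $m=\varepsilon_2$. Let $\mathcal O$ be the set of metrics for which the system
\begin{equation}\label{eq:wt}
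D_jb=2\pi i\,m_jb\qquad(j=1,\dots,n)
\end{equation}
has no nonzero solution $b\in M_n(A)$.

Suppose $g\in\mathcal O$ has a horizontal Levi-Civita connection. The first equation of \eqref{eq:PS} gives $\sigma_m=0$. The second, applied to $W_k$ and $W_{l-k}$, shows that $\sigma_k=0$ implies $\sigma_l=0$ whenever $\lambda(k,l)\ne1$. Given $l\notin H$, there is a $k$ with $\lambda(m,k)\ne1$ and $\lambda(k,l)\ne1$, since a group is not the union of two proper subgroups. So every $\sigma_l$ vanishes, and by continuity the connection is normalized. Theorem \ref{thm:norm} now gives the stated property.

\emph{$\mathcal O$ is open.} Let $P_g=-\sum_j(D_j-2\pi i\,m_j)^2\colon\Hs^2\to\Hs^0$. By Lemma \ref{lem:ell} this is a compact perturbation of $1+\Delta$ whose kernel is the solution space of \eqref{eq:wt}. So $g\in\mathcal O$ exactly when $P_g$ is invertible. Invertibility is unaffected if we write endomorphisms in the basis $\partial_k$ instead of $E_k$, since conjugation by $g^{1/2}$ is an isomorphism of each $\Hs^s$. In that basis \eqref{eq:D} holds with $\gamma_j=\Gamma(\partial_j)g^{-1}$. Hence $P_g$ depends norm-continuously on $g$, and $\mathcal O$ is open.

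\emph{$\mathcal O$ is nonempty.} Let $\phi=5+U_1+U_1^{-1}+U_1^2+U_1^{-2}\ge1$ and $\phi'=\partial_1\phi$. Consider the Riemannian metric $g'=\operatorname{diag}(1,\phi^2,\dots,\phi^2)$, with orthonormal basis $E_1=\partial_1$ and $E_j=\phi^{-1}\partial_j$ for $j\ge2$. By \eqref{eq:LC}, $\nabla_1$ kills this basis. For $j\ge2$ we have $\nabla_jE_1=\phi'E_j$ and $\nabla_jE_j=-\phi'E_1$, and $\nabla_j$ kills the other $E_k$. So in this basis $\gamma_1=0$ and $\gamma_j=\phi'J_j$, where $J_j$ has $1$ in position $(1,j)$, $-1$ in position $(j,1)$, and zeros elsewhere.

Let $b$ solve \eqref{eq:wt}. The equation for $j=1$ gives $b=\sum_{k_1=0}b_kW_k$ with $b_k\in M_n(\C)$. For $j\ge2$ we compare coefficients of $U_1^\nu W_k$. Since $\phi'$ has no constant term, $\nu=0$ gives $(k_j-m_j)b_k=0$, so $b=b_mW_m$. Then $\nu=1,2$ give
\[
\lambda(m,\varepsilon_1)\,b_mJ_j=J_jb_m=\lambda(m,\varepsilon_1)^2\,b_mJ_j .
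\]
Hence $b_mJ_j=0$ for all $j\ge2$. The ranges of the $J_j$ span $\C^n$, so $b=0$ and $g'\in\mathcal O$.

\emph{$\mathcal O$ is dense.} Given $g\in\mathcal M$, put $g_t=(1-t)g+tg'$ and work in the basis $\partial_k$. The right side of \eqref{eq:LC} is affine in $t$, and $g_t^{-1}$ and its derivatives extend holomorphically to a connected complex neighborhood of $[0,1]$. So $P_{g_t}(1+\Delta)^{-1}=1+K_t$ for a holomorphic family of compact operators $K_t$ on $\Hs^0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, such a family $1+K_t$ is either nowhere invertible or invertible off a set without accumulation points in the domain. It is invertible at $t=1$. Thus $g_t\in\mathcal O$ for all but finitely many $t\in[0,1]$.
\end{proof}

This characterizes Rosenberg's connection for all metrics at once, the exceptional ones included.

\begin{Corollary}
Every $g\in\mathcal M$ has a horizontal Levi-Civita connection if and only if $\Theta$ is Diophantine. In that case there is exactly one way to choose such a connection $\nabla^g$ for each $g$ so that $\nabla^g_\delta X$ is continuous in $g$ for all $\delta$ and $X$. It is to choose the normalized one.
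\end{Corollary}

\begin{proof}
The first assertion follows from Theorems \ref{thm:norm} and \ref{thm:generic}. The normalized connection depends continuously on $g$ by \eqref{eq:LC}, and any choice agrees with it on the dense set $\mathcal O$.
\end{proof}

\section{An example}

Take $n=2$ with $\theta=\Theta_{12}$ irrational, and consider the conformally flat metrics $g=e^hI_2$, $h=h^*\in A$, studied in \cite[Section 4]{Ro}. If $h$ is a scalar, then $E_1,E_2$ is a full central frame, so for every such $\theta$ there is more than one horizontal Levi-Civita connection. These turn out to be the only exceptional metrics in the family.

\begin{Proposition}
Let $\theta$ be irrational and suppose $h$ is not a scalar. Then $e^hI_2$ has exactly one horizontal Levi-Civita connection if $\theta$ is not a Liouville number, and has none if $\theta$ is a Liouville number.
\end{Proposition}

\begin{proof}
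By Corollary \ref{cor:main}, it suffices to show that a nonempty central frame forces $h$ to be a scalar. Put $k_j=\partial_j(e^h)e^{-h}$ and $\partial_\pm=\partial_1\pm i\partial_2$. Formula \eqref{eq:LC} gives
\[
\nabla_1\partial_1=-\nabla_2\partial_2=\tfrac12(k_1\partial_1-k_2\partial_2),\qquad\nabla_1\partial_2=\nabla_2\partial_1=\tfrac12(k_2\partial_1+k_1\partial_2),
\]
and therefore
\begin{equation}\label{eq:hol}
\nabla_1\partial_\pm=\tfrac12(k_1\pm ik_2)\partial_\pm,\qquad(\nabla_2\pm i\nabla_1)\partial_\pm=0 .
\end{equation}
So the $\nabla_j$ preserve the decomposition $\X=A\partial_+\oplus A\partial_-$.

Since $Z=\C$, a nonempty central frame spans a nonzero finite-dimensional space stable under the $\nabla_j$. Projecting it, we find such a space $V$ inside one summand $A\partial_\pm$, and we take $V$ minimal. Define $T_m\in\operatorname{End}V$ by letting $(T_mX,Y)$ be the coefficient of $W_m$ in $\ip XY$. Compatibility gives
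\[
T_m\nabla_j-\nabla_jT_m=2\pi i\,m_jT_m\qquad\text{on }V.
\]
So $\ker T_m$ is stable, and $T_m$ is zero or invertible. If it is invertible, multiplying by $T_m^{-1}$ and taking traces gives $m=0$. Thus $\ip VV\subset\C$.

Choose $X\in V$ with $\ip XX=1$, and write $X=a(2e^h)^{-1/2}\partial_\pm$. Then $aa^*=1$, and $a$ is unitary because $\tau$ is a faithful trace. Hence $X$ generates $A\partial_\pm$, and each $Y\in V$ equals $\ip YXX$. So $V=\C X$. The $\nabla_j$ act on $X$ by scalars, and so $R(\partial_1,\partial_2)$ vanishes on $A\partial_\pm$.

Applying $\nabla_2\mp i\nabla_1$ to the second equation of \eqref{eq:hol} now gives $(\nabla_1^2+\nabla_2^2)\partial_\pm=0$. Pairing with $\partial_\pm$ under $(\cdot,\cdot)$ shows that $\nabla_j\partial_\pm=0$. Thus $2e^h=\ip{\partial_\pm}{\partial_\pm}$ is killed by both $\partial_j$, and $h$ is a scalar.
\end{proof}

The balanced connection of this metric exists for every $\theta$, and is given on $\V$ by $\nabla_\delta\partial_k=\frac12\delta(e^h)e^{-h}\partial_k$. It has the same $R(\partial_1,\partial_2)$ as in \cite{Ro}, so the Gauss--Bonnet formula proved there applies to it. The proposition shows that when $\theta$ is Liouville and $h$ is not a scalar, this connection, like every other Levi-Civita connection of the metric, also has curvature in some approximately inner direction.

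\end{document}
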